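\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bdd}{\partial}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{Bridge surfaces for 2-bridge knots, without weak reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scharlemann and Tomova showed that all bridge surfaces of a $2$-bridge knot in $S^3$ arise from one bridge sphere by stabilization, meridional stabilization, perturbation and proper isotopy. We give a direct proof, made of one sweep-out argument and one handle-sliding argument.
\end{abstract}

\maketitle

\section{Introduction}

The two classical uniqueness theorems for Heegaard splittings are Waldhausen's for $S^3$ \cite{Wa1} and Bonahon and Otal's for lens spaces \cite{BO}. These manifolds are the double branched covers of the unknot and of the $2$-bridge links, so one expects similar theorems for bridge surfaces. Hayashi and Shimokawa proved such a theorem for the unknot \cite{HS1}. For $2$-bridge knots, Otal dealt with bridge spheres \cite{Ot}, and Kobayashi and Saeki with $1$-bridge tori \cite{KS} (see also \cite{CK}). The general case is due to Scharlemann and Tomova \cite{STo1}: up to proper isotopy, every bridge surface results from the $2$-bridge sphere by stabilizations, meridional stabilizations and perturbations.

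Their proof divides according to whether the surface is c-weakly incompressible. One half rests on the comparison theorem of \cite{STo2}. The other rests on Tomova's theory of thin position \cite{To}, Hatcher and Thurston's classification of incompressible surfaces \cite{HT}, and Kobayashi's classification of the Heegaard splittings of $2$-bridge knot exteriors \cite{Ko1, Ko2}. The proof given here makes no such division and uses none of these results. Nor does it assume the theorem for the unknot, which it recovers. Beyond standard cut-and-paste arguments it needs only four classical facts, stated in Section \ref{S:moves}. It also shows that one meridional stabilization always suffices. As in \cite{STo1}, links are not considered.

Here is the plan. Let $Q$ be a bridge surface that is neither stabilized nor perturbed. We say that $Q$ \emph{carries} a surface if that surface is a piece of $Q$ capped off by disks in the two handlebodies. Sliding handles shows that the carried surfaces are closed under compression, and that $Q$ carries no bridge surface except itself. A sweep-out shows that $Q$ can be made to separate two copies of the $2$-bridge sphere $P$, away from the knot. Compressing $Q$ as far as possible, while keeping these copies separated, leaves $P$ with at most two tubes along the knot. This surface is carried by $Q$, and that identifies $Q$.

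The closest earlier work is Johnson's \cite{Jo}. He showed, by repeated compression, that a Heegaard surface which ``spans'' another is an amalgamation along it; Scharlemann's chamber complexes \cite{Sc} use the same mechanism. Johnson and Tomova \cite{JT} adapted spanning to bridge surfaces. They allow compression along punctured disks, and obtain bounds on Euler characteristic. We compress only along disks that miss the knot, which lets us keep track of the isotopy class of $Q$. Our sweep-out lemma follows the pattern of \cite{RS, Jo, JT}, in the case of a four-punctured sphere. Our handle slides are those of Scharlemann and Thompson's proof of Haken's lemma \cite{ST}, which builds on ideas of Otal. The results of Section \ref{S:carry} are in substance versions of theorems of Hayashi and Shimokawa \cite{HS1, HS2, HS3, HS4}. Here they all come from one lemma, in which a bridge is slid in the same way as a handle.

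\section{Definitions and Notation}

Throughout, $K$ is a knot in $S^3$. For $S \subset S^3$ we write $S_K$ for $S - K$, and $\eta(S)$ for a thin closed regular neighborhood of $S$. Closed surfaces are transverse to $K$, and meet it in an even number of \emph{punctures}. Their isotopies are always \emph{proper}, that is, transverse to $K$ at all times. A proper isotopy extends to an ambient isotopy preserving $K$.

Let $H \subset S^3$ be a submanifold and $\alpha$ an arc component of $K \cap H$. A \emph{bridge disk} for $\alpha$ is a disk in $H$ that meets $K$ in $\alpha$, meets $\bdd H$ in an arc, and is bounded by these two arcs. The arc in $\bdd H$ is its \emph{shadow}. We call $H$ a \emph{bridged handlebody} if it is a handlebody and $K \cap H$ is a possibly empty collection of arcs, the \emph{bridges}, with disjoint bridge disks. A \emph{bridge surface} is a closed connected surface both of whose sides are bridged handlebodies. The letter $Q$ always denotes a bridge surface, with $S^3 = X \cup_Q Y$.

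We use the following standard properties of a bridged handlebody $H$.
\begin{itemize}
\item[(H1)] $H_K$ is irreducible, and cutting $H$ along disjoint disks in $H_K$ gives bridged handlebodies.
\item[(H2)] $H$ has a \emph{complete system}: a collection of disjoint disks in $H_K$ that cuts $H$ into balls, each containing at most one bridge. Redundant disks are allowed.
\item[(H3)] $H$ can be shrunk by a proper isotopy to a thin neighborhood of a graph, its \emph{spine}, that meets each bridge in one vertex. If some disjoint disks in $\bdd H - K$ are given, the spine can be taken to have one end on each of them.
\end{itemize}

\section{Old bridge surfaces from new} \label{S:moves}

Three operations enlarge a bridge surface. A \emph{stabilization} adds a trivial handle in a ball disjoint from $K$. A \emph{perturbation} adds a small zigzag at a puncture, turning it into three punctures. Accordingly, $Q$ is \emph{stabilized} if there are disks in $X_K$ and $Y_K$ whose boundaries cross exactly once. It is \emph{perturbed} if there are bridge disks in $X$ and $Y$ whose shadows meet in exactly one point, an end of both.

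The third operation is \emph{tubing} along a bridge $\beta$, say of $Y$: the neighborhood $\eta(\beta)$ is transferred from $Y$ to $X$. Both sides remain handlebodies. If $Q$ has at least four punctures, a strip along $\beta$ joins two bridge disks of $X$ into one. The result is then a bridge surface, called a \emph{meridional stabilization} of $Q$. If $Q$ has only two punctures, the new surface misses $K$, and the strip turns the bridge disk of $X$ into an annulus running from $K$ to the new surface.

The following lemma is well known.

\begin{lemma} \label{lem:undo}
If $Q$ is stabilized (respectively perturbed), then it is a stabilization (respectively a perturbation) of another bridge surface.
\end{lemma}

\begin{proof}
Let $D_X$ and $D_Y$ be the two disks. The ball $\BB = \eta(D_X \cup D_Y)$ meets $K$ in at most one unknotted arc, and meets $Q$ in a trivial handle or a zigzag. Let $Q'$ and $Q''$ be the boundaries of what remains of $X$ and $Y$ after removing much thinner neighborhoods of $D_X$ and $D_Y$. By (H1), the $X$-side of $Q'$ and the $Y$-side of $Q''$ are bridged handlebodies. The two surfaces agree outside $\BB$, and each meets $\BB$ in a disk with at most one puncture. So they are isotopic, and $Q'$ is the required bridge surface.
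\end{proof}

These are the four classical results that we quote.

\begin{thm} \cite{Wa1} \label{thm:sphere}
Every Heegaard surface of positive genus in $S^3$ is stabilized.
\end{thm}

\begin{thm} \cite[Section 3]{Wa2} \label{thm:product}
Let $C \neq S^2$ be a compact orientable surface. A connected, two-sided, incompressible surface in $C \times I$ with nonempty boundary in $C' = (C \times \{1\}) \cup (\bdd C \times I)$ is parallel to a subsurface of $C'$.
\end{thm}

\begin{thm} \cite{Ce} \label{thm:cerf}
In a generic one-parameter family of functions on a closed surface, every function is Morse with distinct critical values, with finitely many exceptions. Each exception has just one defect: a birth-death point, or two nondegenerate critical points at the same level.
\end{thm}

\begin{thm} \cite{Sch} \label{thm:six}
Let $P$ be a $2$-bridge sphere for a nontrivial knot $K$. On each side of $P$ choose a bridge disk, and take the curve in $P_K$ surrounding its shadow. The geometric intersection number of these two curves in $P_K$ is $2p$, where $p \geq 3$ is the determinant of $K$.
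\end{thm}

The first of them enters only through the next lemma.

\begin{lemma} \label{lem:reducing}
Suppose $Q$ is not stabilized. A curve in $Q_K$ that bounds disks in both $X_K$ and $Y_K$ also bounds a disk in $Q_K$.
\end{lemma}

\begin{proof}
The two disks form a sphere, which bounds a ball $\BB$ disjoint from $K$. By (H1), capping off $\BB$ with another ball turns $Q \cap \BB$ into a Heegaard surface of $S^3$. If its genus were positive, the disks provided by Theorem \ref{thm:sphere} could be pushed into $\BB$, and $Q$ would be stabilized. So $Q \cap \BB$ is a disk.
\end{proof}

\section{Surfaces carried by a bridge surface} \label{S:carry}

In this section $Q$ is \emph{neither stabilized nor perturbed}.

Let $F$ be a closed connected surface. We say that $Q$ \emph{carries} $F$ if, after an isotopy of $Q$, the surface $F$ is the union of $F^0 = F \cap Q$ and finitely many disjoint disks, each properly embedded in $X_K$ or in $Y_K$. These disks are the \emph{$X$-caps} and the \emph{$Y$-caps}. Note that $F^0$ is connected, that $Q$ carries itself, and that the definition depends only on the isotopy class of $F$.

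Let $U$ be the side of $F$ on which $X$ lies along $F^0$, and let $V$ be the other side. Exchanging the names of $X$ and $Y$ exchanges $U$ and $V$. Let $W$ and $Z$ be the closures of $X \cap \inter U$ and $Y \cap \inter U$. They are made of pieces of $X$ and $Y$ cut along the caps, so their components are bridged handlebodies. The set $Z$ meets $F$ exactly in the $Y$-caps. One should picture it as a thickened graph in $U$, with feet on $F$, whose complement in $U$ is $W$. To \emph{move $Z$} is to isotope $Q$ to another such position, with the same $X$-caps and the same intersection with $\inter V$.

\begin{lemma} \label{lem:slide}
Suppose $Q$ carries $F$, and $F$ is not a sphere disjoint from $K$. Let $D \subset U$ be a surface that misses the $X$-caps.
\begin{itemize}
\item[(a)] Suppose $D$ is a disjoint union of disks, each either properly embedded in $U_K$ or a bridge disk for an arc of $K \cap U$. Then $Z$ can be moved off $D$.
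\item[(b)] Suppose $K$ is nontrivial and lies in $U$, and $D$ is an annulus running from $K$ to $F$. Then $Z$ can be moved so that one of its components is a regular neighborhood in $U$ of a spanning arc of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Shrink $Z$ toward a spine in general position with respect to $D$. Then $Z \cap D$ consists of disks in $\inter D$, which we call \emph{vertices}, and one bridge disk for each bridge of $Z$ in $\bdd D$, which we call \emph{half-vertices}. Among all positions of $Z$ with this pattern of intersection, choose one with the fewest vertices. For a vertex or half-vertex $v$, let $\sigma_v$ be the circle or arc $v \cap Q$.

Put $D^0 = D \cap W$. Choose a complete system $\Delta$ for $W$, transverse to $D^0$, so that $\Delta \cap D^0$ has as few components as possible. We may slide $\bdd \Delta$ off the $X$-caps, so that $\bdd \Delta \subset Q$. Call the arcs of $\Delta \cap D^0$ \emph{edges}. An edge with both ends on $\sigma_v$ is a \emph{loop} at $v$. Surgery on $\Delta$ along a disk in $W_K$ gives another complete system, so minimality implies:
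\begin{itemize}
\item[$(*)$] No circle of $\Delta \cap D^0$ bounds a disk in $D^0$, and no edge cuts off from $D^0$ a disk disjoint from $K$.
\end{itemize}

We will use one move. Suppose that a vertex or half-vertex $v$ has edges but no loops. Among the edges at $v$, let $\ell$ be outermost in $\Delta$. It cuts off a disk $\delta \subset \Delta$ with $\bdd \delta = \ell \cup \gamma$, where the arc $\gamma \subset Q$ meets $\sigma_v$ only in its initial point. (Other edges may lie in $\delta$.) If $v$ is a vertex, let $h$ be the $1$-handle of $Y$ with cocore $v$. If $v$ is a half-vertex, let $h$ be the $1$-handle that joins the ball $\eta(v) \cap Y$ to the rest of $Y$. In both cases $\gamma$ leaves $h$ through one end and never returns to $h$. So we can slide that end of $h$ along $\gamma$, and then pull $h$ across $\delta$ until it is a thin tube along $\ell$. Since $\delta$ misses $K$ and the caps, this is a move of $Z$. Call it the \emph{slide at $v$}.

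\medskip
\textbf{Claim 1: Every vertex has a loop, and every loop at a vertex is essential in $D$.}
\medskip

Suppose a vertex $v$ has edges but no loops, and perform the slide at $v$. The fixed end of $h$ lies on one side of $D$, and the new tube can be pushed off $D$ to that side. This eliminates $v$ and creates no new intersections, a contradiction.

Suppose $v$ has no edges. Then $\sigma_v$ lies on the boundary of one of the balls into which $\Delta$ cuts $W$, a sphere with at most two punctures. The curve $\sigma_v$ does not separate these punctures, since it bounds $v$ and so does not link $K$. Hence it bounds a disk in $X_K$. By Lemma \ref{lem:reducing} it bounds a disk $d \subset Q_K$. This disk cannot contain $F^0$, for then $F$ would be a sphere disjoint from $K$. So $d \subset \bdd Z$, and $d \cup v$ bounds a ball in $Z_K$. Pushing $Q$ across this ball eliminates $v$, again a contradiction.

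Finally, suppose some loop at a vertex is inessential in $D$, and take an innermost one. By $(*)$ it surrounds another vertex. The loops at that vertex are inessential and lie further in. This contradiction proves the claim.

\medskip
In case (a) it follows that there are no vertices. In case (b) there is a half-vertex, because $Q$ meets $K$. So the next claim finishes the proof.

\medskip
\textbf{Claim 2: If there is a half-vertex, then we are in case (b) and its conclusion holds.}
\medskip

Work in a component of $D$ that has a half-vertex, and fix a point $x$ of this component in $F - \Delta$. A \emph{chord} is an edge that cuts off from $D^0$ a disk not containing $x$. It \emph{encloses} the bridges of $W$ in that disk, and by $(*)$ it encloses at least one. In case (a) every edge is a chord. In case (b) every edge with both ends on half-vertices is a chord, since by Claim 1 the disk it cuts off from $D$ contains no vertex.

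If some chord encloses more than one bridge, take an innermost such chord, and let $u$ be a half-vertex between two of the bridges it encloses. Otherwise let $u$ be any half-vertex. In either case, each chord at $u$ encloses exactly one bridge.

We check that $u$ has edges but no loops. Suppose first that $\sigma_u$ joins two different bridges of $W$. A loop at $u$ would enclose both, so there is none. The two bridges are separated by $\Delta$, so $u$ has an edge. Suppose instead that $\sigma_u$ joins the two ends of one bridge $\alpha$. Then we are in case (b), and $\alpha$ is the only bridge of $W$. If $u$ had loops, we could push $\Delta$ across the disk cut off by the innermost one, and past $\alpha$. This would remove an edge and, as there is only one bridge, leave $\Delta$ complete. So there are no loops. If $u$ had no edges, then $\sigma_u$ would lie on the boundary of a ball in which $\alpha$ is a bridge. Then $\alpha \cup \sigma_u$, which is isotopic to $K$ across $u$, would be unknotted. So $u$ has an edge.

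Now let $\ell$, $\delta$ and $\gamma$ be as in the slide at $u$. Suppose that $\ell$ is a chord, cutting off a disk $D' \subset D^0$ that contains the single bridge $\alpha$. By $(*)$, $\Delta \cap D'$ consists of edges parallel to $\ell$. They are all edges at $u$, so $\ell$ is the only one in $\delta$. Therefore $\delta \cup D'$ is an embedded bridge disk for $\alpha$ in $X$. Its shadow meets $\sigma_u$ only in the subarc from the end of $\alpha$ to the initial point of $\gamma$. After a small push toward the side on which $\gamma$ departs, it meets $\sigma_u$ only in that end of $\alpha$. Together with $u$, this disk shows that $Q$ is perturbed, contrary to assumption.

So $\ell$ is not a chord. Hence we are in case (b), and $\ell$ runs from $u$ to a vertex or to $F$. Perform the slide at $u$. If $\ell$ ended at a vertex, the new tube would merge that vertex with $u$ into one half-vertex, contradicting minimality. So $\ell$ ends on $F$. The ball around $u$ and the tube along $\ell$ now form the required component of $Z$.
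\end{proof}

In each application we first isotope $D$ off the $X$-caps, which are disjoint disks in $F_K$.

\begin{cor} \label{cor:compress}
Suppose $Q$ carries $F$, and $F$ is not a sphere disjoint from $K$. Then $Q$ carries each component of a surface obtained by compressing $F$ along a disk disjoint from $K$.
\end{cor}

\begin{proof}
By symmetry we may assume that the disk $D$ lies in $U$. Move $Z$ off $D$. Then $D$ is properly embedded in $X_K$ and misses all the caps, so two parallel copies of it serve as new caps.
\end{proof}

\begin{cor} \label{cor:bridge}
If $Q$ carries a bridge surface $F$, then $Q$ is isotopic to $F$.
\end{cor}

\begin{proof}
Let $D$ consist of bridge disks for all the arcs of $K \cap U$, together with meridian disks, chosen so that removing $\eta(D)$ from $U$ leaves a ball $\BB$. Move $Z$ off $D$, hence into $\BB$. The surface $F \cap \BB$ is connected, so it contains a disk $d$ that contains the $Y$-caps and misses the $X$-caps.

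Pushing $d$ slightly into $V$ gives a disk in $Y_K$ bounded by $\bdd d$. Pushing $\bdd \BB - d$ slightly into $\BB$ gives one in $X_K$. By Lemma \ref{lem:reducing}, $\bdd d$ bounds a disk in $Q_K$. One side of $\bdd d$ in $Q$ contains the punctures of $F$, so this disk is the other side, namely $(Q \cap d) \cup (Q \cap \inter U)$. It follows that each component of $Z$ is a ball, disjoint from $K$ and attached along a single cap. Pushing $Q$ across these balls removes all the $Y$-caps.

The same argument in $V$ removes the $X$-caps, and then $Q = F$.
\end{proof}

\begin{cor} \label{cor:closed}
Suppose $K$ is nontrivial, and $F$ is obtained from a bridge surface with two punctures by tubing along a bridge $\beta$. Then $Q$ does not carry $F$.
\end{cor}

\begin{proof}
Suppose it does. By symmetry we may assume that $K \subset U$. Let $D$ be the annulus from $K$ to $F$ described in Section \ref{S:moves}. Let $F^+$ be obtained by pushing a finger of $F$ along a spanning arc of $D$ and just through $K$. Up to isotopy, $F^+$ does not depend on the arc. It is a bridge surface: its sides are handlebodies, one bridge lies in the fingertip, and the rest of $D$ is a bridge disk for the other. By Lemma \ref{lem:slide}(b), $Q$ carries $F^+$. So $Q$ is isotopic to $F^+$, by Corollary \ref{cor:bridge}.

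But $F^+$ is stabilized (compare \cite[Section 4]{Zu}). Take the spanning arc to be a radius of a meridian disk $\mu$ of the tube. Removing the finger from $\mu$ leaves a disk disjoint from $K$. Its boundary is crossed once by the disk in $V$ that remains from a bridge disk for $\beta$. This contradicts our assumption on $Q$.
\end{proof}

\section{Unique Bridge Surface}

From now on $K$ is a nontrivial knot with a $2$-bridge sphere $P$. Write $S^3 = A \cup (P \times [0,1]) \cup B$, where $A$ and $B$ are balls with two bridges each and $K$ is vertical in the product. Call $P_s = P \times \{s\}$ a \emph{level}. A curve in $P_K$ is \emph{essential} if it has two punctures on each side. Disjoint essential curves are isotopic. Let $c_A \subset P_0$ and $c_B \subset P_1$ be the curves of Theorem \ref{thm:six}. They are essential, and bound disks in $A_K$ and $B_K$.

Following \cite{JT}, a level $P_s$ is \emph{mostly in $X$} if $P_s - \inter X$ is contained in a union of disjoint disks, each with at most one puncture. After joining and enlarging the disks, we may take them to be four once-punctured disks. We define \emph{mostly in $Y$} in the same way. No level is mostly in both.

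\begin{lemma} \label{lem:span}
Any bridge surface $Q$ can be isotoped so that one level is mostly in $X$ and another is mostly in $Y$.
\end{lemma}

\begin{proof}
Remove from $K$ a small open subarc of one bridge of $A$. Add a bridge disk for the other bridge of $A$ and a bridge disk in $B$, and call the result $J$. We may assume that $c_A$ and $c_B$ lie inside $\eta(J)$. Since $J$ collapses to an arc of $K$, an isotopy preserving $K$ takes a small ball around any point of $K$ to $\eta(J)$.

Apply this isotopy at a point where a spine of $X$ meets $K$. It gives a position $Q_0$ of $Q$ in which $X_0$ is the union of $\eta(J)$ and a thin neighborhood of a graph transverse to $P_{1/2}$. Then $P_{1/2}$ is mostly in $Y_0$. Next shrink $Y_0$ to a thin neighborhood $Y_1$ of a spine transverse to $P_{1/2}$. This is an isotopy $Q_t$, $0 \leq t \leq 1$, at the end of which $P_{1/2}$ is mostly in $X_1$. Every $Q_t$ misses $c_A$, $c_B$ and $K \cap (P \times [0,1])$.

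Perturb the isotopy so that the height functions on the $Q_t$ are as in Theorem \ref{thm:cerf} over $[0,1]$. Then $P_s \cap Q_t$ is a union of circles, points and graphs, the graphs having vertices of valence four at the saddles. For each $t$, no level contains more than two saddles, and at most one level contains two.

\medskip
\textbf{Claim: For each $t$, some level is mostly in $X_t$ or mostly in $Y_t$.}
\medskip

Suppose this fails for some $t$, and put $G_s = P_s \cap Q_t$. Say that $s$ has \emph{slope} $c$ if $P_s - G_s$ contains an essential curve isotopic to $c$. This is an open condition on $s$. Note that $0$ has slope $c_A$ and $1$ has slope $c_B$.

No $s$ has two slopes. Indeed, two non-isotopic essential curves intersect, so they would lie on the same side of $Q_t$. No complementary disk of their union contains two punctures, since no essential curve misses both. So $P_s$ would be mostly on that side.

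Now suppose that no boundary curve of $\eta(G_s) \subset P_s$ is essential. Each of these curves bounds a unique disk with at most one puncture, and any two such disks are nested or disjoint. Removing them all leaves a component of $\eta(G_s)$ or of its complement. The latter would put $P_s$ mostly on one side. So we are left with $\eta(G)$, where $G$ is a component of $G_s$ each of whose faces contains at most one puncture. A connected graph in the sphere with $n$ vertices, all of valence four, has $n+2$ faces. Hence $G$ has two saddles, four edges and four once-punctured faces. This can occur for at most one value $s_0$ of $s$.

Thus every $s \neq s_0$ has a slope, and if $s$ is a regular value then its slope is represented by a curve of $G_s$. Slope is locally constant, and $c_A$ is not isotopic to $c_B$. So $s_0$ does occur, and the slope is $c_A$ below it and $c_B$ above it. Just below and just above $s_0$, the essential curves of $G_s$ come from $G$, because the rest of $G_{s_0}$ lies in the faces of $G$. They come from opposite smoothings of its saddles. So they can be drawn disjoint near the saddles, and crossing at most once along each of the four edges. Then $c_A$ and $c_B$ have intersection number at most $4$. This contradicts Theorem \ref{thm:six} and proves the claim.

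\medskip
The set of $t$ for which some level is mostly in $X_t$ is open and nonempty, and so is the corresponding set for $Y_t$. By the claim these two sets cover $[0,1]$, so they intersect.
\end{proof}

\begin{thm} \label{thm:main}
A bridge surface $Q$ for $K$ that is neither stabilized nor perturbed is isotopic to $P$ or to a meridional stabilization of $P$.
\end{thm}

\begin{proof}
Let $N$ be a thin tubular neighborhood of $K$, vertical in $P \times [0,1]$. Let $E$ be its exterior, and let $C_s$ be the four-holed sphere $P_s \cap E$. Consider triples $(F,a,b)$, with $0<a<b<1$, such that $Q$ carries $F$, and $F$ is disjoint from $C_a \cup C_b$ and separates $C_a$ from $C_b$. By Lemma \ref{lem:span} there is such a triple with $F$ isotopic to $Q$.

Both $C_a$ and $C_b$ contain meridians of $K$, so neither lies in a ball disjoint from $K$. Therefore $M = S^3 - (K \cup C_a \cup C_b)$ is irreducible, and $F$ is never a sphere disjoint from $K$. In particular $\chi(F_K) \leq 0$. Choose a triple with $\chi(F_K)$ maximal.

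\medskip
\textbf{Claim 1: For any such maximal triple, $F_K$ is incompressible in $M$.}
\medskip

Otherwise compress it in $M$. A path from $C_a$ to $C_b$ still crosses the resulting surface an odd number of times, so some component $F'$ separates $C_a$ from $C_b$. By Corollary \ref{cor:compress}, $Q$ carries $F'$. If there is a second component, it is not an unpunctured sphere, so its Euler characteristic is at most $0$ once its punctures are removed. Hence $\chi(F'_K) \geq \chi(F_K) + 2$, contradicting maximality.

\medskip
\textbf{Claim 2: After an isotopy, $F \cap E$ is a single $C_s$, and $F_K \cap N$ is incompressible in $N_K$.}
\medskip

Isotope $F$, away from $C_a \cup C_b$, to meet $\bdd N$ in as few curves as possible. There is at least one, since $\bdd N$ joins $C_a$ to $C_b$. By Claim 1 and the usual innermost disk arguments, these curves are meridians, and the pieces of $F_K$ are incompressible in $N_K$ and in $E - (C_a \cup C_b)$. By minimality, no piece in $E$ is an annulus parallel into $\bdd N - (C_a \cup C_b)$.

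The part of $E$ below $C_a$ contains a disk bounded by the copy of $c_A$ in $C_a$. This disk cuts it into two solid tori, each meeting $\bdd N$ in a longitudinal annulus. A piece of $F$ there could be isotoped off the disk, and so would be an annulus parallel into $\bdd N$. Thus there are no pieces below $C_a$, and likewise none above $C_b$. By Theorem \ref{thm:product}, each piece between $C_a$ and $C_b$ is parallel to $C_b$. So we may assume that $F \cap E = C_{s_1} \cup \dots \cup C_{s_k}$, with $s_1 < \dots < s_k$.

Suppose $k > 1$, and choose $a'$ and $b'$ with $s_{k-1} < a' < s_k < b' < 1$. Then $(F,a',b')$ is also a maximal triple. But the copy of $c_A$ in $C_{s_1}$ bounds a disk below $C_{s_1}$ in $E$. It bounds no disk in $F_K$, since there are meridians on both sides of it. This contradicts Claim 1, so $k=1$.

\medskip
The fundamental group of $N_K$ is abelian, so $F_K \cap N$ consists of incompressible annuli, with meridians as cores. After an isotopy they are unions of the meridian circles centered on $K$. So $F \cap N$ is swept out by rotating about $K$ some disjoint arcs in a longitudinal annulus $R$ that runs from $\bdd N$ to $K$. These arcs have four ends on $\bdd N$ in all. Each arc either runs from $\bdd N$ to $K$, or \emph{returns} to $\bdd N$.

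\medskip
\textbf{Case 1: No arc returns.} Then $F$ is isotopic to $P$. By Corollary \ref{cor:bridge}, so is $Q$.

\medskip
\textbf{Case 2: One arc returns.} The other two arcs reach $K$, so the disk that the returning arc cuts off from $R$ contains neither of them. Hence $F$ is isotopic to $P$ tubed along one of its bridges. This is a meridional stabilization of $P$, and by Corollary \ref{cor:bridge} $Q$ is isotopic to it.

\medskip
\textbf{Case 3: Two arcs return.} One of them borders the region of $R$ that contains $K$. Break that arc, and lead the two new ends through this region to $K$. This gives a surface as in Case 2, which is a bridge surface with two punctures. Tubing it along one of its bridges recovers $F$. By Corollary \ref{cor:closed}, this case does not occur.
\end{proof}

\begin{cor}[Scharlemann--Tomova]
Let $P$ be a $2$-bridge sphere for a nontrivial knot $K \subset S^3$, and let $Q$ be any bridge surface for $K$. Then at least one of the following holds:
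\begin{itemize}
\item $Q$ is stabilized;
\item $Q$ is perturbed;
\item $Q$ is properly isotopic to a meridional stabilization of $P$;
\item $Q$ is properly isotopic to $P$.
\end{itemize}
Consequently, up to proper isotopy, $Q$ is obtained from $P$ by at most one meridional stabilization, followed by stabilizations and perturbations.
\end{cor}

\begin{proof}
The list restates Theorem \ref{thm:main}. The last sentence follows from it and Lemma \ref{lem:undo}, by induction on the sum of the genus and the number of punctures of $Q$.
\end{proof}

\textbf{Remark:} The unknot needs no sweep-out. If $D$ is a bridge disk in $Y$, then $Q$ carries the sphere $\bdd(\eta(D) \cap Y)$, and when $K$ is trivial this is its $1$-bridge sphere. So Corollary \ref{cor:bridge} and Lemma \ref{lem:undo} show that every bridge surface for the unknot comes from that sphere by stabilizations and perturbations. This is the theorem of \cite{HS1}.

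\end{document}
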